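\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\begin{center}
{\LARGE Exact rotating null fluid solutions and the threshold of black hole
formation in 2+1 dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4in}

\begin{abstract}
The circularly symmetric Einstein equations with a cosmological constant
$\Lambda$ and a null fluid in $2+1$ dimensions are solved in closed form, with
angular momentum included. The result is a nonstatic generalization of the
spinning BTZ metric in which both mass and spin vary and the dominant energy
condition holds. Further, for $\Lambda<0$ a family of smooth global solutions is
given which contains a free function of two variables and need have no symmetry.
The outcome of collapse is decided by the lowest eigenvalue $\lambda$ of a Hill
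operator. For $\lambda<0$ no horizon forms, and the solution is regular for all
time even with reflecting boundary conditions. For $\lambda>0$ a nonextremal BTZ
black hole forms. On the threshold $\lambda=0$ an exactly extremal one forms in
finite time.
\end{abstract}
\newpage

Einstein gravity in $2+1$ dimensions allows exact answers to questions which are
very hard in $3+1$ dimensions. The Ricci tensor determines the whole curvature,
so there are no gravitational waves. Nevertheless, for a negative cosmological
constant the theory contains the black holes of Ba\~{n}ados, Teitelboim, and
Zanelli (BTZ) $[1]$. Like the Kerr black holes they have a mass $M$, an angular
momentum $J$, two horizons, and an extremal limit. It is therefore natural to
study in this theory how a rotating black hole forms.

Virbhadra $[2]$ gave the generalization of the spinless BTZ metric in which a
radial null fluid changes the mass (see also $[3,4]$). Chan, Chan, and Mann $[4]$
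allowed $J$ to vary as well. However, when $J$ varies their source is not a null
fluid. It is of the gyratonic type, which violates the null energy condition
$[5]$. Podolsk\'{y}, \v{S}varc, and Maeda $[5]$ found the local form of all null
fluid metrics in three dimensions. These fall into a Robinson-Trautman and a
Kundt class, with functions constrained by residual differential equations.
Rotating collapse has also been studied with timelike dust $[6]$ and with two
point particles $[7]$. In the latter case Birmingham and Sen $[8]$ located the
threshold of black hole formation by means of the holonomy and found the exponent
$1/2$. Maxfield and Wang $[9]$ gave a family of spinning strings which ends at an
extremal black hole.

Kehle and Unger $[10]$ proved that in $3+1$ dimensions an extremal black hole can
lie on the threshold between dispersion and collapse. They called this extremal
critical collapse. Their solutions are spherically symmetric and charged, and are
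modelled on the bouncing charged null fluid of Ori $[11]$. They conjectured that
rotation can play the role of charge. Angelopoulos, Kehle, and Unger $[12]$ asked
whether extremal BTZ black holes can be critical solutions. Recently McSharry,
Reall, and Santos $[13]$ formed such black holes from a scalar field by
characteristic gluing. They noted that their solutions are candidates for critical
solutions, and that reflecting boundary conditions make the notion of criticality
more delicate.

In this Letter we give $(a)$ the general circularly symmetric null fluid solution
for any $\Lambda$, which extends the null fluid solution of $[2]$ to varying spin,
and $(b)$ a family of smooth global solutions with $\Lambda<0$ for which we
determine the threshold of black hole formation exactly. Locally these metrics
necessarily belong to the classes of $[5]$. What is new in $(a)$ is the closed
form in terms of $M$ and $J$ and the proof that it is general. Our main result is
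$(b)$, which answers the question of $[12]$ affirmatively for a null fluid. To our
knowledge it is the first proof of extremal critical collapse of smooth matter
which is driven by rotation, and the first without a symmetry assumption. We use
the signature $(-++)$. Products of one-forms in a line element are symmetrized,
and a prime denotes the derivative of a function of one variable.

The field equations are
\be
R_{ij}-\tfrac12 R\,g_{ij}+\Lambda\,g_{ij}=\kappa N_{ij},\qquad
\kappa N_{ij}=\rho\,k_ik_j,\qquad k_ik^i=0 , \label{fe}
\ee
with $\kappa>0$. The dominant energy condition is $\rho\ge0$. Let $E,L,M,J,\gamma$,
and $u$ be functions of a coordinate $v$ such that
\be
D\equiv E^2+\Lambda L^2=\pm1,\qquad M'=2\gamma E,\qquad J'=2\gamma L , \label{con}
\ee
and put
\be
A=\frac{LE'-EL'}{D},\qquad c=\frac{EJ-LM}{2D},\qquad p=\frac{EM+\Lambda LJ}{2D}.
\label{Acp}
\ee
In coordinates $v,w,\psi$, with $\psi$ of period $2\pi$ and $du=u'dv$, an exact
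solution of (\ref{fe}) is
\be
ds^2=-2k\,(dw+c\,d\psi-p\,du)+\Lambda w^2k^2
+\left[A\,dv+w\,(E\,d\psi+\Lambda L\,du)\right]^2 , \label{gen}
\ee
\be
k\equiv k_idx^i=E\,du-L\,d\psi,\qquad \rho=-\frac{\gamma}{AL+Du'w}\, , \label{rho}
\ee
wherever the last denominator is nonzero. Thus $M(v)$, $J(v)$, and $u(v)$ can be
prescribed freely, provided $M'^2+\Lambda J'^2\neq0$. For $E=1$, $L=J=0$, $u=v$,
and $w=r$ one recovers the solution of $[2]$. {\em Conversely, near each point of
a dense open set, every circularly symmetric solution of (\ref{fe}) with
$\rho\ne0$ either has the form (\ref{gen}) or is a plane-fronted wave, that is,
its rays are generated by a null Killing vector.}

We prove both statements together. Write $ds^2=-2kl+m^2$, and denote the connection
one-forms by $\omega=\omega^k{}_k$, $\beta=\omega^k{}_m$, and $\sigma=\omega^l{}_m$.
Since the Ricci tensor determines the curvature, (\ref{fe}) is equivalent to
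\be
\begin{aligned}
dk+\omega\wedge k+\beta\wedge m&=0, &\qquad d\omega+\beta\wedge\sigma+\Lambda\,k\wedge l&=0,\\
dl-\omega\wedge l+\sigma\wedge m&=0, & d\beta+\omega\wedge\beta+\Lambda\,m\wedge k&=0,\\
dm+\sigma\wedge k+\beta\wedge l&=0, & d\sigma-\omega\wedge\sigma+\Lambda\,m\wedge l&=\rho\,m\wedge k .
\end{aligned} \label{cartan}
\ee
Conservation of $N_{ij}$ makes the rays geodesic. Let $w$ be an affine parameter,
and take the frame to be parallel along the rays with $l(\partial_w)=1$. The other
five forms then annihilate $\partial_w$. Contracting (\ref{cartan}) with
$\partial_w$ shows that $k$ and $\beta$ do not depend on $w$ and that
\be
\begin{aligned}
m&=m_0+w\beta, &\qquad l&=dw+l_0-w\,\omega_0-\tfrac12\Lambda w^2k,\\
\omega&=\omega_0+\Lambda wk, & \sigma&=\sigma_0+\Lambda\left(wm_0+\tfrac12w^2\beta\right),
\end{aligned} \label{wdep}
\ee
where the subscript $0$ marks forms on the surface $w=0$. Call the left sides of
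(\ref{cartan}) ${\cal E}_k,{\cal E}_l,\dots$ after their first terms. With
(\ref{wdep}) they contain no $dw$, and
\[
\partial_w({\cal E}_k,{\cal E}_l,{\cal E}_m,{\cal E}_\omega,{\cal E}_\beta,{\cal E}_\sigma)
=(0,\,-{\cal E}_\omega,\,{\cal E}_\beta,\,\Lambda{\cal E}_k,\,0,\,\Lambda{\cal E}_m).
\]
It is therefore enough to impose the five homogeneous equations at $w=0$. Then
${\cal E}_\sigma$ is independent of $w$, and the sixth equation gives $\rho$.

In circular symmetry we label the rays by $v$ and $\psi$, so that the spacelike
Killing vector is $\xi=\partial_\psi$, and we choose the frame to be invariant.
Define $L=-k(\xi)$ and $E=\beta(\xi)$, and suppose first that
$D=E^2+\Lambda L^2\neq0$. A boost of the frame makes $D=\pm1$. A null rotation
$m\to m+\epsilon_1(v)k$ and a shift of $w$ by $\epsilon_2(v)$ change
$(m_0(\xi),\omega_0(\xi))$ by $\epsilon_1(-L,-E)+\epsilon_2(E,-\Lambda L)$. The
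determinant of this map is $D$, so both components can be set to zero. A shift of
$\psi$ by a function of $v$ adds a multiple of $(-L,E)$ to the $dv$ components of
$(k,\beta)$, and so can make them proportional to $(E,\Lambda L)$. Hence, for some
functions $u,A,B,C,S,c,p$ of $v$,
\[
\begin{aligned}
k&=E\,du-L\,d\psi, &\qquad m_0&=A\,dv, &\qquad l_0&=c\,d\psi+C\,dv,\\
\beta&=E\,d\psi+\Lambda L\,du, & \omega_0&=B\,dv, & \sigma_0&=p\,d\psi+S\,dv .
\end{aligned}
\]
The five homogeneous equations become
\be
\begin{aligned}
&L'+BL+EA=0,\qquad E'+BE-\Lambda LA=0,\qquad c'-Bc-pA=0,\\
&LS+EC=u'(\Lambda Lc-Ep),\qquad ES-\Lambda LC=\Lambda u'(Ec+Lp).
\end{aligned} \label{odes}
\ee
As $D$ is constant, the first two are equivalent to $B=0$ with $A$ as in
(\ref{Acp}). The last two give $C=-pu'$ and $S=\Lambda cu'$. Define
$M=2(Ep-\Lambda Lc)$, $J=2(Ec+Lp)$, and $\gamma=p'+\Lambda Ac$. Then
\[
M'=2\gamma E-2\Lambda L\,(c'-pA),\qquad J'=2\gamma L+2E\,(c'-pA),
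\]
so the remaining equation is equivalent to (\ref{con}). Finally
${\cal E}_\sigma=\gamma\,dv\wedge d\psi$ and $m\wedge k=-(AL+Du'w)\,dv\wedge d\psi$.
This proves (\ref{gen}) and (\ref{rho}).

Suppose next that $D=0$ on an open set. Choose $e$, imaginary if $\Lambda>0$, with
$e^2=-\Lambda$ and $E=eL$. By (\ref{cartan}) the forms $\hat\beta=\beta+ek$,
$\hat\omega=\omega-em$, and $\hat\sigma=\sigma-el$ obey
\[
d\hat\beta+\hat\omega\wedge\hat\beta=0,\qquad d\hat\omega+\hat\beta\wedge\hat\sigma=0,\qquad
d\hat\sigma-\hat\omega\wedge\hat\sigma=\rho\,m\wedge k ,
\]
and $\hat\beta(\xi)=0$. Where $\hat\beta\neq0$, these equations restricted to
constant $w$ give in turn $\hat\omega(\xi)=0$, $\hat\sigma(\xi)=0$, and $\rho=0$.
Hence $\beta=-ek$, which requires $\Lambda\le0$. The form $\hat\omega$ is then closed
and can be removed locally by a boost. After this $\nabla k=e\,(k\otimes m-m\otimes k)$,
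so $k$ is a Killing vector. This completes the proof.

The functions $M$ and $J$ have an invariant meaning. For the metric (\ref{gen}) the
circumference radius is given by $r^2=\xi_i\xi^i=Dw^2+2Lc$, and
\[
r\,dr=w\left(Ep+\Lambda Lc+\tfrac12\Lambda Dw^2\right)k+Dw\,l+(Lp-Ec)\,m .
\]
Regarding $\xi$ as a one-form, one finds
\be
\xi\wedge d\xi=-J\,k\wedge l\wedge m,\qquad
g^{ij}r_{,i}r_{,j}=-M-\Lambda r^2+\frac{J^2}{4r^2}\, . \label{MJ}
\ee
Thus $M$ and $J$ are the BTZ mass and angular momentum inside the circle, and they
change in the ratio $E:L$. The Kretschmann invariant is $12\Lambda^2$, as in $[2]$.
By (\ref{rho}) a ray carrying fluid has a caustic at finite $w$, where $\rho$
diverges, unless $u'=0$. This suggests looking for regular solutions with $u'=0$.

When $u$ is constant, $c$ and $p$ enter only through $c\,d\psi$ and $p\,d\psi$. The
calculation above is then unchanged if $c$, $p$, $M$, $J$, and $\gamma$ depend on
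$\psi$ too. From now on we set $\Lambda=-1$ and take $v=\eta>0$, $E=\cosh\eta$, and
$L=\sinh\eta$, so that $A=-1$. Put $x=\coth\eta$, $w=\tau\sinh\eta$, and $h=Jx-M$.
Condition (\ref{con}) now says that $J=h_{,x}$, and for any function $h(x,\psi)$ we
get the solution
\be
ds^2=d\eta^2+\frac{2\,d\psi\,d\tau+(\tau^2+h)\,d\psi^2}{x^2-1},\qquad
\kappa N_{ij}dx^idx^j=-\tfrac12(x^2-1)\,h_{,xx}\,d\psi^2 . \label{kundt}
\ee
The rays are the lines of constant $x$ and $\psi$, with $\tau$ increasing to the
future. Let $n(x,\psi)\ge0$ be any smooth function which is $2\pi$-periodic in
$\psi$, vanishes outside an interval $1<x_1\le x\le x_2$, and is not identically
zero in $x$ for any $\psi$. We choose
\be
h=1-\int_x^\infty(\bar x-x)\,n(\bar x,\psi)\,d\bar x . \label{h}
\ee
Then $h_{,xx}=-n$, so the dominant energy condition holds. Also $h\le1$, $h$ is
nondecreasing in $x$, and $h=1$ for $x\ge x_2$. For $x\le x_1$ we have
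\be
h=a+j\,(x-1),\qquad a(\psi)=1-\int(x-1)\,n\,dx,\qquad j(\psi)=\int n\,dx>0 . \label{aj}
\ee

To extend (\ref{kundt}) to a global solution, consider anti-de Sitter (AdS) spacetime,
\[
ds_0^2=\frac{-dt^2+d\chi^2+\sin^2\!\chi\,d\varphi^2}{\cos^2\!\chi},\qquad 0\le\chi<\pi/2 .
\]
In the wedge $|t|<\chi$ put $\Delta=(\cos^2t-\cos^2\chi)^{1/2}$ and
\[
x=\frac{\cos t}{\Delta},\qquad \tau=\frac{\sin t}{\Delta},\qquad \psi=\varphi-\arctan\tau .
\]
This brings $ds_0^2$ to the form (\ref{kundt}) with $h=1$. Our solution is therefore
\be
ds^2=ds_0^2-\frac{(1-h)\,\Delta^2}{\cos^2\!\chi}\,d\psi^2 . \label{ks}
\ee
The last term vanishes near the edges $|t|=\chi$ of the wedge, where $x\to\infty$.
Extending it by zero gives a smooth solution on all of $\mathbb{R}^3$. Since $h\le1$,
every curve which is causal in AdS is causal for (\ref{ks}).

Every ray runs from the circle $t=-\pi/2$ at infinity to the circle $t=\pi/2$. Away
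from these circles $\cos^2\!\chi\,ds^2$ is smooth up to $\chi=\pi/2$. Near them, the
ratio $\zeta=\cos\chi/\cos t=(1-x^{-2})^{1/2}$ stays away from $1$ on the support of
$1-h$, and $\Delta=(1-\zeta^2)^{1/2}\cos t$. Hence the components of
$(1-h)\Delta^2d\psi^2$ in the coordinates $t,\chi,\varphi$ are $\cos^2t$ times smooth
functions of $t,\zeta,\varphi$. Each derivative removes at most one factor of
$\cos t$. The conformal metric is thus of class $C^{1,1}$, and on the two circles it
agrees with that of AdS to first order.

We consider two boundary conditions. The metric (\ref{ks}) as it stands lets the fluid
leave the spacetime, which is the transparent condition. The reflecting condition
requires each ray to return from the point where it reaches infinity, with the same
energy and angular momentum $[14]$. The AdS isometry
$(t,\varphi)\to(t+\pi,\varphi+\pi)$ takes each ray to exactly this reflected ray. So
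the reflecting condition is met by repeating the last term of (\ref{ks}) in all the
images of the wedge. These images are disjoint, and the incoming and outgoing streams
never overlap.

For the initial surface $\Sigma$ take a disc $t=t_\Sigma(\chi)$, where $t_\Sigma$ is
smooth, constant near $\chi=0$, and such that
\[
0\le t_\Sigma'<1,\qquad 0<t_\Sigma-\chi+\pi<3\epsilon,\qquad
t_\Sigma=-\pi/2+\epsilon\ \ \mbox{for}\ \ \chi\ge\pi/2-\epsilon .
\]
It meets the wedge only in $\chi>\pi/2-\epsilon$. There the conformal metric differs
from that of AdS by $O(\epsilon)$ in $C^1$. So for small $\epsilon$ the surface is
spacelike, and its circles of constant $\chi$ have positive outgoing and negative
ingoing expansion, as in AdS. The data on $\Sigma$ are smooth, exactly AdS near the
centre, and vacuum outside a compact set.

Our main result describes the future of $\Sigma$. {\em Let $\lambda$ be the lowest
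eigenvalue of the Hill operator
\be
-\frac{d^2}{d\psi^2}-\frac{a(\psi)}{4} \label{hill}
\ee
on $2\pi$-periodic functions.}

\noindent{\em $(i)$ If $\lambda<0$ there is no horizon and no closed causal curve.
With the transparent condition the fluid disperses and leaves AdS behind. With the
reflecting condition the solution is smooth for all time and periodic.}

\noindent{\em $(ii)$ If $\lambda\ge0$ a black hole forms, and all of the fluid falls
into it without meeting a caustic. Infinity is complete to the future, and $\Sigma$
lies outside the black hole. No fluid reaches infinity, so both boundary conditions
hold. At late times the exterior and the event horizon are exactly those of a rotating
BTZ black hole.}

\noindent{\em $(iii)$ This black hole is extremal if and only if $\lambda=0$.}

The use of Hill's equation to classify asymptotically AdS vacuum metrics is well known
$[15]$. We need two standard facts about it $[16]$. First, the lowest eigenfunction
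$y_0$ of (\ref{hill}) is positive. Second, for $\lambda\ge0$ the equation
$y''+ay/4=0$ has positive solutions $y_\pm$ such that $e^{\mp\mu\psi}y_\pm$ are
periodic. Here $\mu>0$ if $\lambda>0$, while $\mu=0$ and $y_+=y_-=y_0$ if $\lambda=0$.

For any positive periodic function $q(\psi)$ the metric (\ref{kundt}) keeps its form
under
\be
d\tilde\psi=d\psi/q,\qquad \tilde\tau=q\tau-q',\qquad \tilde h=q^2h+2qq''-q'^2 . \label{rep}
\ee
We scale $q$ so that $\tilde\psi$ has period $2\pi$. For $\lambda<0$ we take $q=y_0^2$,
which gives $\tilde a=-4\lambda y_0^4>0$. For $\lambda\ge0$ we take $q=y_+y_-$, which
gives $\tilde a=-{\cal W}^2$ with ${\cal W}=y_+'y_--y_+y_-'$. Integrating
$(\ln y_+-\ln y_-)'={\cal W}/q$ over a period shows that ${\cal W}=2\mu$. In both cases
$\tilde j=q^2j>0$ and $\tilde h\ge\tilde a$. We now drop the tildes. Where
$H\equiv\tau^2+h$ is positive,
\be
ds^2=\frac{1}{x^2-1}\left[\frac{dx^2}{x^2-1}-\frac{d\tau^2}{H}
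+H\left(d\psi+\frac{d\tau}{H}\right)^2\right], \label{adm}
\ee
so $\tau$ increases along every future directed causal curve.

Let $\lambda<0$. Then $H\ge a>0$, and $\tau$ is a time function on each wedge. Outside
the wedges the metric is AdS and $t$ is a time function. The edges of the wedges are
light cones of AdS, which a causal curve crosses in one direction only. Hence there are
no closed causal curves. From any point an outgoing radial null ray of AdS is a causal
curve to infinity, so there is no horizon. With the transparent condition the region
$t\ge\chi$ is AdS, and with the reflecting condition the metric is periodic by
construction.

In the periodic case infinity is also complete. Its null lines are $\psi=$ constant and
the solutions of $2\,d\tau/d\psi=-(\tau^2+a)$. As $a>0$, each line of the second family
crosses each wedge in a finite interval of $\psi$. It therefore meets $t=-\pi/2$ exactly
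once, say at $\bar\psi$. Then $(\psi,\bar\psi)$ are global null coordinates which make
infinity conformal to the whole flat cylinder. This proves $(i)$.

Let $\lambda\ge0$, so that $a=-4\mu^2$. Denote by ${\cal I}$ the part $\tau<-2\mu$ of the
boundary $x=1$ of the wedge. Its conformal metric is
\be
2\,d\psi\,d\tau+(\tau^2+a)\,d\psi^2=(\tau^2+a)\left[(d\psi+d\hat t\,)^2-d\hat t^{\,2}\right],
\qquad \hat t=\int_{-\infty}^\tau\frac{d\tau}{\tau^2+a}\, , \label{scri}
\ee
and $\hat t$ takes all positive values. Thus ${\cal I}$ is already a future complete
infinity. In the region $\tau<-2\mu$ we have $H>0$, so a causal curve cannot enter it from
$\tau\ge-2\mu$. Nor can a causal curve return to the wedge after leaving it. Hence the
region $\tau\ge-2\mu$ is invisible from ${\cal I}$. It contains the set $H\le0$, which is
the analogue of the region $r^2\le0$ of the BTZ metric. Every ray of the fluid enters the
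invisible region at a finite affine parameter. On the other hand, the outgoing radial null
rays of AdS from $\Sigma$ reach infinity before $t=-\pi/2+3\epsilon$. For small $\epsilon$
they end on ${\cal I}$, so all of $\Sigma$ is visible.

It remains to identify the black hole. Consider the equation
\be
\delta'=\tfrac12 j+2\mu\delta-\delta^2 . \label{ric}
\ee
Its right side is positive at $\delta=0$ and negative for large $\delta$. The period map
therefore takes an interval $[0,\delta_1]$ into its interior and has a fixed point. This
gives a positive periodic solution $\delta(\psi)$. Let $r_+$ and $r_-$ be the averages of
$\delta$ and $j/(2\delta)$ over a period. Dividing (\ref{ric}) by $\delta$ and averaging,
we get
\be
r_+-r_-=2\mu,\qquad r_->0 . \label{rpm}
\ee
Let $U=e^{2\mu\psi}/(2\mu)$ if $\mu>0$ and $U=\psi$ if $\mu=0$, and put
\[
G(\psi)=\exp\Big(-2\int_0^\psi\delta\,d\psi\Big),\qquad V(\psi)=\int_\psi^\infty GU'\,d\psi,
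\qquad Z=-2\mu-(x-1)\,\delta-\tau .
\]
The integral converges because $r_+>\mu$. In the vacuum region $1<x<x_1$, where $Z>0$,
define
\be
P=U+\frac{(x+1)\,U'}{Z},\qquad Q=V+\frac{(x-1)\,GU'}{Z},\qquad z^2=(P-U)(Q-V) . \label{map}
\ee
Differentiation gives
\be
\frac{dz^2-dP\,dQ}{z^2}=(d\eta+\delta\,d\psi)^2
+\frac{-2\,d\psi\,dZ-Z\,(Z+2\tau)\,d\psi^2}{x^2-1}\, . \label{poin}
\ee
On substituting for $Z$, the right side becomes (\ref{kundt}) with
$h=-4\mu^2+2(x-1)(\delta'+\delta^2-2\mu\delta)$. By (\ref{ric}) this is our metric.

The left side of (\ref{poin}) is also the exterior $r>r_+$ of the BTZ metric
\be
ds^2=(M-r^2)\,dT^2-J\,dT\,d\theta+r^2d\theta^2+\frac{r^2\,dr^2}{(r^2-r_+^2)(r^2-r_-^2)} \label{btz}
\ee
with $M=r_+^2+r_-^2$ and $J=2r_+r_-$. For $\mu>0$ the exterior is the region $P,Q>0$,
$PQ>z^2$, and the transformation is
\[
P=Y e^{(r_+-r_-)(T+\theta)},\quad Q=Y e^{(r_++r_-)(T-\theta)},\quad
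z^2=\frac{PQ\,(Y^2-1)}{Y^2},\quad Y^2=\frac{r^2-r_-^2}{r^2-r_+^2}\, .
\]
For $\mu=0$ it is the region $Q>0$, and the transformation is
\[
P=T+\theta+\frac{r_+}{r^2-r_+^2},\qquad Q=\frac{e^{2r_+(T-\theta)}}{2r_+},\qquad
z^2=\frac{2r_+Q}{r^2-r_+^2}\, .
\]
In both cases the image of (\ref{map}) lies in the exterior, and $\psi\to\psi+2\pi$ acts on
$P,Q,z$ exactly as $\theta\to\theta+2\pi$ does. So (\ref{map}) is a local isometry into the
BTZ black hole. As $Z\to0$ it gives $r\to r_+$ and $T\to\infty$, which is the future horizon.

We next show that (\ref{map}) is one to one. Fix $P,Q,z$. A preimage must satisfy $P>U$,
$Q>V$, and
\[
F(\psi)\equiv(P-U)(Q-V)=z^2,\qquad K(\psi)\equiv G\,\frac{P-U}{Q-V}=\frac{x+1}{x-1}>1 .
\]
On the interval where $P>U$ and $Q>V$ the function $K$ is strictly decreasing, and
$F'=U'(Q-V)(K-1)$. Thus $F$ is strictly increasing on the subinterval where $K>1$. This
determines $\psi$, and then $x$ and $Z$, uniquely.

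The same equations show that a point lies in the image if and only if, for some $\psi$,
\be
P>U,\qquad (P-U)(Q-V)\ge z^2,\qquad \frac{G\,(P-U)^2}{z^2}>\frac{x_1+1}{x_1-1}\, . \label{image}
\ee
Indeed, one can lower $\psi$ until the second condition is an equality, and this only improves
the other two. We draw two conclusions. First, (\ref{image}) survives when $P$ and $Q$ increase
and $z$ decreases. The null line $(P+b,Q+b,z-b)$, $0\le b<z$, therefore stays in the image and
ends on ${\cal I}$. So every point with $Z>0$ and $x<x_1$ is visible.

Second, consider the translation $(T,\theta)\to(T+b,\theta+b)$ with $b>0$. It multiplies $P$ and
$z^2$ by $e^{4\mu b}$ if $\mu>0$, and adds $2b$ to $P$ if $\mu=0$. It preserves (\ref{image}).
Moreover it makes (\ref{image}) true at any point of the exterior once $b$ is large: choose
$\psi$ with $P(Q-V)>z^2$ in the first case and with $Q>V$ in the second. The image is open, so by
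compactness it contains each circle of radius $r>r_+$ for all sufficiently large $T$.

Finally we show that points with $Z\le0$ and $x$ close to $1$ are invisible. By the right side of
(\ref{poin}), $Z=0$ is a null hypersurface in $x<x_1$, and $Z$ decreases along the future null
vector $\partial_\tau$. So a causal curve cannot pass from $Z\le0$ to $Z>0$ within $x<x_1$. To
reach ${\cal I}$ it would have to go out to $x=x_1$ while keeping $\tau<-2\mu$. For such $\tau$ we
have $H\ge j\,(x-1)$, and (\ref{adm}) gives
\[
d\tau\ge\left(\frac{\min j}{x_1+1}\right)^{1/2}|dx| .
\]
But the curve starts at $\tau\ge-2\mu-(x-1)\max\delta$. If $x-1$ is small, it reaches
$\tau=-2\mu$ before it reaches $x_1$. Hence $Z=0$ is the event horizon at late times, and it lies in
the vacuum region. This proves $(ii)$. Statement $(iii)$ follows from (\ref{rpm}), since $\mu=0$
precisely when $\lambda=0$.

We return to the original coordinates and replace $n$ by $\alpha n$, with $\alpha$ a constant. The
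metric (\ref{ks}) and the data on $\Sigma$ depend smoothly on $\alpha$, and one $\epsilon$ serves for
any bounded range of $\alpha$. At $\alpha=0$ the spacetime is AdS and $\lambda=-1/4$. By (\ref{aj}) the
potential in (\ref{hill}) grows linearly with $\alpha$ at every $\psi$, so $\lambda$ increases strictly
and without bound. {\em Every such family therefore crosses the threshold of black hole formation at
exactly one value $\alpha_*$, and the critical solution forms an extremal BTZ black hole.} No fine tuning
of the shape of $n$ is needed, and no naked singularity appears on the way.

When $n$ does not depend on $\psi$ the results are elementary. Outside the fluid
\be
M=-1+\int x\,n\,dx,\qquad J=\int n\,dx,\qquad a=J-M,\qquad \lambda=\frac{M-J}{4}\, .
\ee
Every pair with $0<J<M+1$ occurs, and reversing $\psi$ reverses $J$. So every rotating BTZ black hole,
extremal or not, can be formed in this way. For $J>M$ the integral in (\ref{scri}) gives the time at
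infinity between two reflections as
\be
\frac{\pi}{\sqrt{J-M}}\ \propto\ (\alpha_*-\alpha)^{-1/2} .
\ee
For $J<M$ we have $r_+-r_-=\sqrt{M-J}$, and the surface gravity $(r_+^2-r_-^2)/r_+$ vanishes like
$(\alpha-\alpha_*)^{1/2}$. Also, (\ref{MJ}) gives
\[
g^{ij}r_{,i}r_{,j}=\left(r-\frac{h_{,x}}{2r}\right)^2+h-(x-1)\,h_{,x}\ \ge\ a ,
\]
because $h$ is concave. The critical solution therefore has no trapped orbits of the rotation, in
agreement with the third law proved in $[13]$.

The result $(b)$ concerns the null fluid solutions (\ref{ks}), whose rays are nonexpanding. By (\ref{rho}),
perturbations with $u'\neq0$ produce caustics in the past or in the future. We have not shown that the
threshold remains extremal under such perturbations, or for the massless scalar field which was also
considered in $[2]$.

\newpage
\begin{flushleft}
{\bf References}\\
$[1]$ Ba\~{n}ados M, Teitelboim C and Zanelli J 1992 Phys. Rev. Lett. {\bf 69} 1849\\
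\ \ \ \ \ Ba\~{n}ados M, Henneaux M, Teitelboim C and Zanelli J 1993 Phys. Rev. D {\bf 48} 1506\\
$[2]$ Virbhadra K S 1995 Pramana {\bf 44} 317\\
$[3]$ Husain V 1994 gr-qc/9404047\\
$[4]$ Chan J S F, Chan K C K and Mann R B 1994 gr-qc/9406049\\
$[5]$ Podolsk\'{y} J, \v{S}varc R and Maeda H 2019 Class. Quantum Grav. {\bf 36} 015009 (arXiv:1809.02480)\\
$[6]$ Vaz C and Koehler K R 2008 arXiv:0805.1908\\
$[7]$ Holst S and Matschull H-J 1999 gr-qc/9905030\\
$[8]$ Birmingham D and Sen S 2000 Phys. Rev. Lett. {\bf 84} 1074\\
$[9]$ Maxfield H and Wang Z 2022 arXiv:2203.02492\\
$[10]$ Kehle C and Unger R 2024 arXiv:2402.10190\\
$[11]$ Ori A 1991 Class. Quantum Grav. {\bf 8} 1559\\
$[12]$ Angelopoulos Y, Kehle C and Unger R 2026 arXiv:2603.10378\\
$[13]$ McSharry A M, Reall H S and Santos J E 2026 arXiv:2609.25218\\
$[14]$ Moschidis G 2018 arXiv:1812.04274\\
$[15]$ Ba\~{n}ados M 1999 hep-th/9901148\\
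\ \ \ \ \ \ Sheikh-Jabbari M M and Yavartanoo H 2014 arXiv:1404.4472\\
$[16]$ Magnus W and Winkler S 1966 Hill's Equation (New York: Interscience)
\end{flushleft}
\end{document}
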